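\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\C}{\mathbb C}
\newcommand{\ep}{\varepsilon}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\begin{document}
\title{All Limit Transitions of the Painlev\'e Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the limits of the Painlev\'e equations under arbitrary birational changes of variables depending on a small parameter. Every limit which is not solvable in classical functions is again a Painlev\'e equation, and it comes from an affine change of the $\sigma$-variables. Hence the known degeneration scheme is complete. Each of its arrows carries an essentially unique limit, whereas the limits between nonadjacent equations have continuous moduli. This answers three questions of Kitaev. However the parameters depend on the small parameter, there are at most twelve limits, and their types obey two exact sum rules. Each limit is induced by a limit of the associated $2\times2$ linear ODE.

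\bigskip\noindent
{\bf Short title}: Painlev\'e Limits
\end{abstract}

\section{Prelude}
Each arrow in the degeneration scheme of the Painlev\'e equations records a substitution that somebody has found, and quite different substitutions are known for the same arrow. In a paper on the coalescence $P_6\to P_5$, written in 1994 and published in 2006, Kitaev~\cite{K} asked whether such limits are really different, and he suggested that the scheme might be incomplete.

The known arrows have since been studied in great detail but, as far as we know, these questions have stayed open. They concern all changes of variables at once, of any degree and with any dependence on the small parameter. We answer them by classifying all the limits.

\section{Introduction}
By a limit transition of a Painlev\'e equation $P_n$ we mean the following procedure. The parameters $\theta$ of the equation are made to depend on a small parameter $\ep$. The independent variable is replaced by a function of $\ep$ and a new variable $T$. The dependent variables are subjected to a birational transformation whose coefficients are also functions of $T$ and $\ep$. It is required that the transformed equation has a limit as $\ep\to0$. The known transitions between Painlev\'e equations are shown in Figure~\ref{fig:scheme}.

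\begin{figure}[ht]
\[
\begin{array}{ccccccccc}
P_6&\longrightarrow&P_5&\longrightarrow&P_3^6&\longrightarrow&P_3^7&\longrightarrow&P_3^8\\
&&&\searrow&&\searrow&&\searrow&\\
&&&&P_4&\longrightarrow&P_2&\longrightarrow&P_1
\end{array}
\]
\caption{The degeneration scheme}\label{fig:scheme}
\end{figure}

Here $P_3^k$ is the third equation of type $D_k^{(1)}$, written with the square of the classical independent variable. The equation $P_{34}$ is birationally equivalent to $P_2$, and $P_5'$ (the fifth equation with $\delta=0$) to $P_3^6$. We call the types in the two rows \emph{upper} and \emph{lower}.

Kitaev calls two limits equivalent if they are intertwined by transformations of the initial and of the limiting equations. We use the version of his definition in which the former transformation acts for all $\ep$. As noted in \cite{K}, no separate condition on monodromy data is then needed. His questions are these.
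\begin{enumerate}
\item[Q1.] \emph{Can two limits $P_n\to P_m$ be nonequivalent?}
\item[Q2.] \emph{Do equivalent equations produce new limits; in particular, does $P_4\to P_{34}$ differ from $P_4\to P_2$?}
\item[Q3.] \emph{Can two routes with the same ends be nonequivalent?}
\end{enumerate}

The scheme goes back to Painlev\'e~\cite{P}. Its present form is due to Okamoto, Sakai and their collaborators \cite{O,S,OKSO}; explicit substitutions are collected in \cite{OO,GIL}. Further substitutions come from merging turning points \cite{K1}. The classical arrows have been followed on B\"acklund groups \cite{STT} and on monodromy manifolds \cite{K,CMR,Kl}. For large parameters, Kawai and Takei~\cite{KT} reduced formal solutions to those of $P_1$ near a simple turning point. All these works start from a chosen substitution, a chosen scaling, or a chosen family of linear equations or surfaces. They do not exclude limits of other kinds.

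Our starting point is the equation SD-I of Cosgrove and Scoufis \cite{CS,C}, which contains the $\sigma$-forms of all the Painlev\'e equations. It is determined by a cubic polynomial in two variables, and the affine group of the plane acts on it. The main idea is to leave the unknown substitution aside and to look at the first coefficient in the $\ep$-expansion of $\sigma$ which cannot be found by solving linear and algebraic equations. At this order the nonlinear term must take part in the dominant balance. One differentiation then shows that the preceding terms of the expansion add up to an affine function of the independent variable, so that the affine group removes them.

This paper is organized as follows. Section~\ref{sec:cubics} fixes the notation and states the published results that we use.

In Section~\ref{sec:formal} we prove the main result, Theorem~\ref{th:main}. It implies that every limit is either solvable in classical functions or an affine degeneration of the cubic to another Painlev\'e cubic. Thus no limit transition produces a new transcendent.

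In Section~\ref{sec:scheme} we show that a limit $P_n\to P_m$ exists if and only if Figure~\ref{fig:scheme} contains a path from $P_n$ to $P_m$. For example, there are no limits $P_4\to P_3^k$, $P_3^7\to P_2$ or $P_3^8\to P_1$. The answer to Q1 and Q2 is negative for each of the nine arrows; in particular, $P_4\to P_2$ and $P_4\to P_{34}$ are the same limit. For every longer path the answer to Q1 is positive, and the limits have continuous moduli. The answer to Q3 is positive.

In Section~\ref{sec:count} we find all the limits for prescribed $\theta(\ep)$. They are located at the asymptotes and the flexes of the cubic curve, which gives the sum rules and the sharp bound twelve.

In Section~\ref{sec:linear} we prove that every limit comes from a limit of the associated linear ODE, as asserted without proof in \cite{K}. The proof needs a simultaneous reduction of three symmetric matrices, which is carried out in the Appendix.

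\section{$P_1$--$P_6$ as Plane Cubics}\label{sec:cubics}
Let $F$ be a polynomial of degree three in $z=(U,V)$ over an algebraically closed field of characteristic zero, and let $F_{(k)}$ be its homogeneous parts. Put
\[
e=(1,x),\qquad \partial_e=\partial_U+x\partial_V,\qquad g(x)=F_{(3)}(e),
\]
and consider the system
\begin{equation}\label{eq:system}
g\,z_x=w\,e,\qquad 2g\,w_x=\partial_eF(z),\qquad w^2=F(z).
\end{equation}
For $\sigma=xU-V$ we have $z=(\sigma_x,\,x\sigma_x-\sigma)$ and $w=g\sigma_{xx}$. So the system is equivalent to
\begin{equation}\label{eq:sigma}
(g\sigma_{xx})^2=F(z),\qquad 2g\,(g\sigma_{xx})_x=\partial_eF(z).
\end{equation}
Up to the normalization of $F$, the first equation is SD-I. The $\tau$-function is given by $d\log\tau=-\sigma\,dx/(4g)$.

The gauge group of SD-I \cite{CS,C} acts by the \emph{affine transformations}
\begin{equation}\label{eq:affine}
z=B\tilde z+z_0,\quad w=\tilde w\det B,\quad e\parallel B\tilde e,\quad
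\tilde F(\tilde z)=(\det B)^{-2}F(z).
\end{equation}
Indeed, the form $\varpi=e\det(e,de)/F_{(3)}(e)=e\,dx/g$ does not change when $e$ is rescaled, so that $\varpi=(\det B)^{-1}B\tilde\varpi$. The differential equations in (\ref{eq:system}) read $dz=w\varpi$ and $2\,dw=\nabla F\cdot\varpi$, and are therefore preserved. We write $F\sim\tilde F$. The change $x\mapsto\tilde x$ is fractional-linear, and $\tau$ acquires only an elementary factor.

Suppose that a simple linear factor of $F_{(3)}$ is chosen. Take it as $V$, complete the square in $F_{(3)}/V$, rescale $V$, and remove $U^2$ and $UV$ by a translation. This gives
\begin{equation}\label{eq:formI}
F=U^2V+\alpha U+c(V),\qquad \deg c\le3.
\end{equation}
We put $q(V)=Vc(V)-\alpha^2/4$. The only remaining freedom is $U\to\nu U$, which divides $\alpha$ by $\nu$ and $c$, $q$ by $\nu^2$.

Table~\ref{tab} defines eight families of cubics $\Phi_m(a,b)$. Each is the sum of a binomial and a linear combination of four monomials, whose coefficients form the vectors $a$ and $b$. The number of components of $a$ is denoted by $d_m$. The last two columns are explained in Section~\ref{sec:count}.

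\begin{table}[ht]
\[
\begin{array}{c|l|l|l|c|c|c}
\text{type}&\text{binomial}&a&b&(p_1,p_2)&\rho&\iota\\ \hline
P_6&U^2V+V^3&U,\,1,\,V,\,V^2&&(1,1)&3&9\\
P_5&U^2V+V^2&U,\,1,\,V&V^3&(1/2,1)&1&9\\
P_3^6&U^2V+V&U,\,1&V^2,\,V^3&(0,1)&1&3\\
P_3^7&U^2V+1&U&V,\,V^2,\,V^3&(-1/2,1)&1&1\\
P_3^8&U^2V+U&&1,\,V,\,V^2,\,V^3&(-1,1)&1&0\\
P_4&U^3+V^2&1,\,U&UV^2,\,V^3&(1/2,3/4)&0&8\\
P_2&U^3+UV&1&V^2,\,UV^2,\,V^3&(1/3,2/3)&0&3\\
P_1&U^3+V&&UV,\,V^2,\,UV^2,\,V^3&(1/5,3/5)&0&1
\end{array}
\]
\caption{The families $\Phi_m(a,b)$}\label{tab}
\end{table}

Give $U^iV^j$ the weight $k=1+p_1(i-2)+p_2(j-2)$. The weights are zero in the binomial, negative in column $a$, and positive in column $b$. The substitution $U\to\mu^{p_1}U$, $V\to\mu^{p_2}V$ shows that
\begin{equation}\label{eq:scaling}
\mu\,\Phi_m(a,b)\sim\Phi_m(\mu^ka,\mu^kb),
\end{equation}
where each coefficient is multiplied by $\mu$ to the power of its own weight.

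We call $F$ a \emph{Painlev\'e cubic of type $m$} if $F\sim\Phi_m(a,0)$ for some $a$. The cubic (\ref{eq:formI}) has one of the five upper types according as $\deg q=4,3,2,1,0$. If $F_{(3)}$ has no simple factor, we may take $F_{(3)}=U^3$. The type is then $P_4$, $P_2$ or $P_1$ according as the first of $V^2$, $UV$, $V$ to occur in $F$ is $V^2$, $UV$ or $V$. Every other cubic is equivalent to $U^2V$ or to a polynomial in $U$. We call these cubics \emph{degenerate}.

We use three groups of known results.

\medskip\noindent{\bf A. The $\sigma$-forms} \cite{JM,O,OKSO}.
The equation $P_n(\theta)$, $\theta\in\C^{d_n}$, is birationally equivalent to (\ref{eq:system}) with a cubic $F_\theta$ of type $n$. Up to $\sim$, all Painlev\'e cubics arise in this way. With a suitable origin in the $\theta$-space the dependence on $\theta$ is as follows. For the upper types, and for each simple factor of $F_{(3)}$, the roots of $q$ are the squares of $d_n$ independent linear forms $\ell_i(\theta)$. For $P_4$ and $P_2$ we have, respectively,
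\[
F_\theta\sim V^2+(U-\ell_1)(U-\ell_2)(U+\ell_1+\ell_2),\qquad F_\theta\sim U^3+UV+\ell_1^2,
\]
again with independent linear forms. In particular, $F_{\mu\theta}\sim\mu^{-2}F_\theta$. The shifts of $\theta$ by a lattice spanning $\C^{d_n}$ are realized by birational (B\"acklund) transformations.

\medskip\noindent{\bf B. Irreducibility} \cite{N,U,UW,W,OKSO}.
Let $F$ be a Painlev\'e cubic over $\C$, and let $E$ be any differential field containing $\C(x)$. A solution of transcendence degree one over $E$ is a Riccati solution, i.e., it is rational in $x$ and in a solution of a Riccati equation over $\C(x)$. A solution of transcendence degree two over $E$ is not classical over $E$ in the sense of Umemura.

\medskip\noindent{\bf C. Spaces of initial conditions} \cite{O79,S,ST}.
For each $\theta$ and each nonsingular $x$ there is a smooth projective rational surface $X$ with a unique anticanonical divisor $D$. The components of $D$ are $(-2)$-curves, and their configuration determines the type. The equation is regular on $X\setminus D$, and its solutions continue in $X\setminus D$ along every path of nonsingular values of $x$. The Riccati solutions lie on $(-2)$-curves. Let $D^\perp\subset\operatorname{Pic}X$ be the orthogonal complement of the components of $D$. Up to a rational affine change of coordinates, $\theta$ is the period map on $D^\perp$, normalized to be $1$ on $D$. The lattice $D^\perp/\mathbb ZD$ is negative definite, so its group of isometries $\mathcal G_n$ is finite.

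\medskip
We record a consequence of these facts. For the harder problem of algebraic relations between Painlev\'e transcendents, see \cite{Na,EN}.

\begin{lemma}\label{lem:type}
Suppose that $P_n(\theta_1)$ and $P_m(\theta_2)$ have as their independent variables nonconstant elements of a differential field $E$, and are related by a birational transformation over $E$. Then $n=m$, and $\theta_2-u\theta_1$ is a rational vector for some $u\in\mathcal G_n$.
\end{lemma}

\begin{proof}
By Seidenberg's embedding theorem \cite{Se}, we may assume that the finitely many elements of $E$ involved are meromorphic functions of $T$. The transformation is then a family of birational maps $\psi:X_1\dashrightarrow X_2$. Let $Z$ be a minimal common resolution.

If $Z\to X_2$ is not an isomorphism, it contracts a $(-1)$-curve. By minimality, this is the strict transform of a curve $C\subset X_1$, and so $C^2\ge-1$. By B and C, the curve $C$ is neither contained in $D_1$ nor invariant. For general $T_0$, the solutions through general points of $C(T_0)$ therefore fill an open subset of the total space. Their images are solutions of the second equation which tend to the single point $\psi(C(T_0))$ as $T\to T_0$. By C this point lies outside $D_2$, so all the images coincide. This contradicts birationality.

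Hence $Z=X_2$, and likewise $Z=X_1$. The isomorphism $\psi$ preserves $D$, the intersection form and the normalized periods, and the lemma follows.
\end{proof}

\section{Formal Limit Transitions}\label{sec:formal}
We first describe the setting. Let $\Gamma\supset\mathbb Q$ be a divisible ordered abelian group; the reader may take $\Gamma=\mathbb Q$. For a field $N$, let $N_\Gamma$ be the field of series $f=\sum f_\gamma\ep^\gamma$, $f_\gamma\in N$, with well-ordered support. It is algebraically closed if $N$ is. Let $v(f)$ be the least exponent. We call $f$ \emph{bounded} if $v(f)\ge0$, and then $\bar f=f_0$ is its limit. Put $K=\C_\Gamma$, and let $\cO$ be its henselian subring of bounded elements.

Let $\cF$ be an algebraically closed differential field, with constants $\C$, in which every linear system has a fundamental solution. We enlarge $\cF$ whenever necessary. Its derivation $'$ acts on $\cF_\Gamma$ coefficientwise. We fix a differential subfield $E\supset\C$, which is to contain all the functions of $T$ occurring in the substitution.

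A differential subfield $N\subset\cF$ is \emph{closed} if it is algebraically closed and contains every element of $\cF$ which satisfies a nontrivial linear ODE, homogeneous or not, over $N$. Consider the smallest closed field $N\supset E$ which also contains the solutions of all equations $u'^2=f\,p(u)$, where $f\in N$ and $p$ is a cubic polynomial over $\C$. Its elements will be called \emph{classical}. They are classical in the sense of Umemura, and they include the Riccati solutions.

Let $F$ be a Painlev\'e cubic over $K$; this is a Painlev\'e equation with parameters $\theta(\ep)$. A \emph{formal solution} consists of $x\in E_\Gamma$, $x'\ne0$, and $U,V,w\in\cF_\Gamma$ satisfying (\ref{eq:system}), where $f_x=f'/x'$. It is \emph{nonclassical} if at least one coefficient of $\sigma$ is not classical. We put $L=E_\Gamma(z,w)$ and denote by $\bar L$ the field of limits of the bounded elements of $L$. Thus $\bar L$ contains everything that can be obtained from the solution by a rational substitution followed by $\ep\to0$.

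A \emph{model} of $F$ is an affine transformation (\ref{eq:affine}) over $K$ after which $F$ is bounded and $\bar F$ is a Painlev\'e cubic. We identify two models if they differ by an invertible affine transformation over $\cO$. The type of a model is the type of $\bar F$.

\begin{theorem}\label{th:main}
For every nonclassical formal solution there is a unique model in which the following statements hold.
\begin{enumerate}
\item The series $x,z,w$ are bounded, $\bar x$ is nonconstant, and $(\bar x,\bar z,\bar w)$ is a nonclassical solution of {\rm(\ref{eq:system})} with the cubic $\bar F$.
\item For $A_0,A_1\in E_\Gamma[U,V]$, the order $v(A_0+A_1w)$ is the least order of the coefficients of $A_0$ and $A_1$. In particular, $\bar L=E(\bar z,\bar w)$.
\item All the coefficients of $\sigma$ lie in the smallest closed field containing $\bar L$.
\end{enumerate}
Conversely, every model arises from a nonclassical formal solution with $E=\C(T)$.
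\end{theorem}

\begin{remark}
In a model, $d\log\tau$ also has a limit. So in every nonclassical transition the $\tau$-function converges once an elementary factor is removed. When the coefficients of the model are convergent series, the convergence of actual solutions with convergent initial data follows from the regular dependence of (\ref{eq:system}) on $F$.
\end{remark}

\begin{remark}
Algebraic substitutions give nothing further, since the limit of a bounded element algebraic over $L$ is algebraic over $\bar L$.
\end{remark}

We need two lemmas. The first is standard.

\begin{lemma}\label{lem:lift}
Let the right-hand side of a system $Y'=R(Y)$ have a Taylor expansion at $Y_0\in\cF^k$ whose coefficients are bounded and supported in one well-ordered set. If $Y_0'=\bar R(Y_0)$, then the system has a bounded solution with $\bar Y=Y_0$.
\end{lemma}

\begin{proof}
The positive exponents generate a well-ordered semigroup in which each element has finitely many decompositions. We seek $Y-Y_0$ with support in this semigroup. Each coefficient satisfies a linear system whose free term is a polynomial in the preceding coefficients, and we solve these systems in order.
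\end{proof}

\begin{lemma}\label{lem:key}
Let $N\supset E$ be closed, and suppose that $\sigma\notin N_\Gamma$. After an affine transformation over $K$, the quantities $F,x,z,w$ are bounded, $\deg\bar F=3$, $\bar x$ is nonconstant, and $\bar\sigma\notin N$.
\end{lemma}

\begin{proof}
The hypothesis means that $z\notin N_\Gamma^2$, so it is preserved by affine transformations.

\emph{Step 1.} Split the series $x$ at its first nonconstant coefficient: $x=x_0+\ep^{\gamma_0}\tilde x$ with $x_0\in K$. This change of $x$ is induced by a linear change of $z$. We may therefore assume that $x$ is bounded and $\bar x$ is nonconstant. Then $v(x')=0$, and $\bar x$ is transcendental over $\C$. This has three consequences:
\begin{enumerate}
\item[(i)] $v(f_x)\ge v(f)$ for every $f$;
\item[(ii)] if $v(f_x)\ge\gamma$, then $v(f-c_0)\ge\gamma$ for some $c_0\in K$;
\item[(iii)] for a polynomial $p$ over $K$, $v(p(x))$ is the least order of its coefficients.
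\end{enumerate}

\emph{Step 2.} Split $\sigma$ at its first coefficient outside $N$:
\[
\sigma=\sigma_0+\delta\eta,\qquad \sigma_0\in N_\Gamma,\quad\delta=\ep^\gamma,\quad v(\eta)=0,\quad\bar\eta\notin N.
\]
Then $z=z_0+\delta(\eta_xe-\eta e_x)$, where $z_0\in N_\Gamma^2$ and $(z_0)_x=(\sigma_0)_{xx}\,e$. Let $H$ be the Hessian form of $F$ at $z_0$. The second equation in (\ref{eq:sigma}) becomes
\begin{equation}\label{eq:balance}
\begin{split}
2\delta g(g\eta_{xx})_x-\delta H(e,e)\eta_x&+\delta H(e,e_x)\eta+R_0\\
&=\delta^2\bigl(3g\eta_x^2-2g_x\eta\eta_x+\tfrac12g_{xx}\eta^2\bigr),
\end{split}
\end{equation}
where $R_0=2g(g(\sigma_0)_{xx})_x-\partial_eF(z_0)$.

The right-hand side has order at least $2\gamma+v(g)$. The left-hand side is a linear combination of $1,\eta,\eta_x,\eta_{xx},\eta_{xxx}$ with coefficients in $N_\Gamma$. Suppose that one of these coefficients had order less than $2\gamma+v(g)$. Dividing by a coefficient of least order and passing to the limit, we would obtain either $1=0$ or a nontrivial linear equation for $\bar\eta$ over $N$. Both are impossible. Hence
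\begin{equation}\label{eq:ineq}
\begin{gathered}
v(g)\ge\gamma,\qquad v(R_0)\ge2\gamma+v(g),\\
v(H(e,e))\ge\gamma+v(g),\qquad v(H(e,e_x))\ge\gamma+v(g).
\end{gathered}
\end{equation}

\emph{Step 3.} Since $\partial_e^3F=6g$, we have
\[
\bigl(H(e,e)\bigr)_x=6g\,(\sigma_0)_{xx}+2H(e,e_x).
\]
By (i) and (\ref{eq:ineq}), $v((\sigma_0)_{xx})\ge\gamma$. Applying (ii) twice, we find $c_0,c_1\in K$ with $v(\sigma_0-c_0-c_1x)\ge\gamma$.

A translation of $z$ subtracts $c_0+c_1x$ from $\sigma$, and a homothety then divides $\sigma$ by $\delta$. Neither changes $x$. The new $\sigma$ is bounded, and its limit differs from $\bar\eta$ by an element of $N$. Thus $\bar\sigma\notin N$, the vector $z$ is bounded, and $v(w)\ge v(g)$.

\emph{Step 4.} Apply Step 2 in the new variables, with $\sigma_0=0$ and $\gamma=0$. Now $H(e,e)=2F_{(2)}(e)$ and $R_0=-F_{(1)}(e)$. By (\ref{eq:ineq}) and (iii), $v(g)\ge0$ and all the coefficients of $F_{(1)},F_{(2)},F_{(3)}$ have order at least $v(g)$. The equation $w^2=F(z)$ gives the same bound for $F_{(0)}$.

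It remains to exclude $v(g)>0$. In that case, dividing $w^2=F(z)$ by $\ep^{v(g)}$ and passing to the limit gives a nontrivial polynomial relation between $\bar U$ and $\bar V$ over $\C$. We also have $\bar V'=\bar x\bar U'$. If $\bar U$ is constant, so is $\bar V$. Otherwise, differentiating the minimal relation shows that $\bar x$ lies in the field $\C(\bar U,\bar V)$, which has transcendence degree one. In both cases $\bar\sigma$ is algebraic over $\C(\bar x)\subset N$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Apply Lemma~\ref{lem:key} to the field $N$ of classical elements. The limit solves (\ref{eq:system}) with the cubic $\bar F$ and is nonclassical. To prove statement 1, it suffices to show that for a degenerate cubic all solutions are classical.

If the cubic is $p(U)$, then $g$ is constant, $g^2U_x^2=p(U)$, and $V_x=xU_x$. If it is $U^2V$, then $g=x$. In this case either $w=0$ and $z$ is constant, or $y=w/U$ satisfies $V=y^2$, $U=2y_x$ and $xy_{xx}=yy_x$. The last equation says that $xy_x-y-y^2/2$ is constant, which is a Riccati equation. This proves statement 1.

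By B, the functions $\bar U,\bar V$ are algebraically independent over $E$. Since $\bar F$ is not a square, $\bar w\notin E(\bar U,\bar V)$. If the least order of the coefficients of $A_0,A_1$ is zero, then $\bar A_0+\bar A_1\bar w\ne0$. This proves statement 2. It also proves uniqueness, because the bounded affine functions of $z$ over $K$ form exactly the module $\cO+\cO U+\cO V$.

Next, let $N$ be the smallest closed field containing $\bar L$. If $\sigma\notin N_\Gamma$, then Step 2 applies in the model with $\gamma>0$. But $v(g)=0$, contrary to (\ref{eq:ineq}). This proves statement 3.

Conversely, given a model, put $x=T$ and take a generic solution of the limiting equation. It is nonclassical by B. Lemma~\ref{lem:lift}, applied to $gz'=\sqrt{F(z)}\,e$, extends it to a formal solution.
\end{proof}

We now return to the transitions defined in the Introduction. A rational function over $E_\Gamma$ has a limit if it is a quotient of bounded polynomials and the limit of the denominator is nonzero.

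\begin{corollary}\label{cor:usual}
Let $\theta\in K^{d_n}$. Suppose that a substitution $x\in E_\Gamma$ and a birational transformation over $E_\Gamma$ take $P_n(\theta)$ into a system $Y'=R(Y)$, $Y=(Y_1,Y_2)$, where $R$ has a limit $\bar R$. Then one of the following holds.
\begin{enumerate}
\item All solutions of $Y'=\bar R(Y)$ outside a fixed algebraic curve over $E$ are classical.
\item The transformation is the passage to a model, followed by a transformation which has a birational limit. In particular, $Y'=\bar R(Y)$ is birationally equivalent over $E$ to a Painlev\'e equation.
\end{enumerate}
If the limiting system is $P_m$, then the second case occurs and the model has type $m$.
\end{corollary}

\begin{proof}
Write the denominators of $R$, of the transformation and of its inverse in terms of $Y$, and exclude the curve on which their leading coefficients vanish. Let $Y_0$ be a nonclassical solution outside this curve. Lemma~\ref{lem:lift} extends it to a formal solution, for which $L=E_\Gamma(Y)$. This formal solution is nonclassical, so Theorem~\ref{th:main} gives a model with $E(Y_0)\subset\bar L=E(\bar z,\bar w)$.

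The field $E(Y_0)$ is not algebraic over $E$. If it had transcendence degree one, then $(\bar z,\bar w)$ would have transcendence degree one over it, and would be a Riccati solution by B. So the components of $Y_0$ are algebraically independent over $E$. It follows that $\bar L=E(Y_0)$, which is the second case. The last assertion follows from B and Lemma~\ref{lem:type}.
\end{proof}

\begin{remark}
An arbitrary $\Gamma$ allows for logarithms and for several small parameters. It also allows for sequences: an ultrapower of $\C$, with its natural valuation, embeds in some $\C_\Gamma$ \cite{Ka}. So the corollary applies to the limit of any sequence of transformed equations, provided the substitutions are rational in $T$ and of bounded degree.
\end{remark}

By Theorem~\ref{th:main}, the models correspond bijectively to the valuations which nonclassical formal solutions induce on the function field $K(x,z,w)$ of the equation. From now on a \emph{limit} means such a valuation or, equivalently, a model.

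\section{The Degeneration Scheme}\label{sec:scheme}

\begin{theorem}\label{th:scheme}
Every limit of type $m$ is represented by a cubic $\Phi_m(a,b)$ with $v(a)\ge0$ and $v(b)>0$. The type of $\Phi_m(a,b)$ depends only on $b$. The set $\Sigma_{nm}$ of those $b$ for which this type is $n$ is nonempty if and only if Figure~{\rm\ref{fig:scheme}} contains a path from $P_n$ to $P_m$. In that case $\Sigma_{nm}$ is irreducible of dimension $d_n-d_m$, and limits $P_n\to P_m$ exist.
\end{theorem}

\begin{proof}
The tangent space to the affine orbit of $F$ is spanned by
\[
F_U,\quad F_V,\quad VF_U,\quad UF_V,\quad UF_U-2F,\quad VF_V-2F.
\]
For a binomial of Table~\ref{tab}, the last two vectors span its two monomials. Modulo the six monomials in its row of the table, the first four vectors span
\[
\begin{array}{ll}
UV,\ U^2,\ UV^2,\ U^3\quad\text{(upper types)},\qquad&U^2,\ V,\ U^2V,\ UV\quad(P_4),\\
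V,\ U,\ U^2V,\ U^2\quad(P_2),&U^2,\ 1,\ U^2V,\ U\quad(P_1).
\end{array}
\]
So at $(a,b)=(0,0)$ the orbit and the family are transversal, of complementary dimensions six and four. Transversality is an open condition and is preserved by the scaling (\ref{eq:scaling}). Letting $\mu\to\infty$ or $\mu\to0$, we see that it holds at all points $(a,0)$ and $(0,b)$.

Given a model, we may assume that $\bar F=\Phi_m(\bar a,0)$. By transversality and Hensel's lemma, an affine transformation over $\cO$ tending to the identity takes $F$ into the family. This proves the first assertion.

If $m$ is an upper type, the family has the form (\ref{eq:formI}). Its type is determined by the highest power of $V$ with a nonzero coefficient. This gives the paths within the upper row, and each $\Sigma_{nm}$ is open in a coordinate subspace of dimension $d_n-d_m$.

The lower families are all of the form
\[
U^3+a_1U+a_0+b_0V+b_1UV+b_2V^2+b_3UV^2+b_4V^3.
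\]
Here $b_0=b_1=0$, $b_2=1$ for $P_4$; $a_1=b_0=0$, $b_1=1$ for $P_2$; and $a_0=a_1=0$, $b_0=1$ for $P_1$. The type is $P_6$ if $4b_3^3+27b_4^2\ne0$. Otherwise $b_3=-3s^2$ and $b_4=2s^3$ for a unique $s$. With $W=U-sV$ and $r=b_2+sb_1$ the cubic becomes
\begin{equation}\label{eq:W}
W^3+V(3sW^2+b_1W+b_0)+rV^2+a_1U+a_0.
\end{equation}

If $r\ne0$, the type is $P_5$ for $s\ne0$ and $P_4$ for $s=0$. The case $r=0$ occurs only for $m=1,2$, where $a_1=0$. If $r=s=0$, the type is $P_2$ for $b_1\ne0$ and $P_1$ for $b_1=0$. If $r=0$ and $s\ne0$, complete the square in the bracket in (\ref{eq:W}). The type is $P_3^6$ unless $b_1^2=12sb_0$. That equality forces $m=1$; the double root $W_0$ of the bracket is then nonzero, and $c$ in (\ref{eq:formI}) is a nonzero multiple of $W_0^3$. So the type is $P_3^7$.

This list gives the remaining paths, the irreducibility and the dimensions. Finally, $\Sigma_{nm}$ is invariant under $b\mapsto\mu^kb$ by (\ref{eq:scaling}). Taking $\mu=\ep$ produces a limit $P_n\to P_m$.
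\end{proof}

Two limits are \emph{equivalent} if a birational transformation of the initial equations over $K$, fractional-linear in $x$, carries one valuation to the other. It then induces a birational transformation of the limiting equations, and the resulting square commutes.

A \emph{route} $P_n\to P_k\to P_m$ is a succession of two limits, with groups of exponents $\Gamma_1$ and $\Gamma_2$. Apply the affine transformation of the second limit to the model of the first. This exhibits the route as a single limit for the lexicographically ordered group $\Gamma_1\times\Gamma_2$, so the same notion of equivalence applies.

\begin{theorem}\label{th:equiv}
\leavevmode
\begin{enumerate}
\item For each of the nine arrows $P_n\to P_m$ there is a family $\Phi_m(a,b(\ep_1))$, polynomial in one small parameter $\ep_1$, with the following property. Every limit $P_n\to P_m$ is equivalent to this family with $\ep_1=\ep_1(\ep)\to0$ and bounded $a=a(\ep)$. The same family serves when $P_2$ is replaced by $P_{34}$, or $P_3^6$ by $P_5'$.
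\item Let $P_m$ be reached from $P_n$ by a path of length $j\ge2$, and fix $a\in\C^{d_m}$. Consider the limits $\Phi_m(a,\ep^k\beta)$, where $\beta\in\Sigma_{nm}(\C)$ is taken modulo $\beta\mapsto\mu^k\beta$. They form a family of dimension $j-1$, and each equivalence class contains only finitely many of them. This remains true if one also allows changes of the small parameter and bounded changes of $\theta$.
\item Routes $P_n\to P_k\to P_m$ and $P_n\to P_l\to P_m$ with $k\ne l$ are not equivalent.
\end{enumerate}
\end{theorem}

\begin{remark}
For example, the limits $P_4\to P_2$ and $P_4\to P_{34}$ are both given by $U^3+UV+a+\ep_1V^2$. The limits $P_4\to P_1$ are given by $U^3+V+b_1UV+b_2V^2$, and the modulus in statement 2 is the limit of $b_1^3/b_2$.
\end{remark}

\begin{remark}
Nonequivalent routes still belong to one irreducible family, by Theorem~\ref{th:scheme}. Thus $P_5\to P_4\to P_2$ and $P_5\to P_3^6\to P_2$ are the two iterated limits of $W^3+WV+a+3sW^2V+rV^2$ as $s\to0$ and $r\to0$.
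\end{remark}

\begin{proof}
1. By the preceding proof, for an arrow the set $\Sigma_{nm}$ is parametrized polynomially by one nonzero number, which is $s$ or a component of $b$. Now apply Theorem~\ref{th:scheme} and Corollary~\ref{cor:usual}. Neither distinguishes between birationally equivalent forms of an equation.

2. We have $j=d_n-d_m$. By (\ref{eq:scaling}),
\[
\Phi_m(a,\ep^k\beta)\sim\ep\,\Phi_m(\ep^{-k}a,\beta).
\]
The cubic $\Phi_m(\ep^{-k}a,\beta)$ and its limit $\Phi_m(0,\beta)$ both have type $n$. By Theorem~\ref{th:scheme} and A, they are equivalent to $F_\vartheta$ and $F_{\bar\vartheta}$, with $\vartheta$ bounded. Hence the initial equation has the parameters $\theta=\ep^{-1/2}\vartheta$.

By transversality at $(0,\beta)$, an affine orbit contains only finitely many cubics $\Phi_m(0,\beta)$. It follows that $\bar\vartheta\ne0$, since otherwise all the cubics $\Phi_m(0,\mu^k\beta)$ would lie in one orbit. By Lemma~\ref{lem:type}, the line $\C\bar\vartheta$, modulo $\mathcal G_n$, is an invariant of equivalence. It is also unaffected by changes of the small parameter and by bounded changes of $\theta$. If $\beta'$ has the same invariant as $\beta$, then $\Phi_m(0,\mu^k\beta')\sim F_{u\bar\vartheta}$ for some $\mu$ and some $u\in\mathcal G_n$. This leaves finitely many possibilities for $\mu^k\beta'$.

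3. An equivalence preserves $v$, and hence its $\Gamma_1$-component. So it induces a birational transformation between the intermediate equations, and Lemma~\ref{lem:type} gives $k=l$.
\end{proof}

\section{The Number of Limits}\label{sec:count}
We now fix $\theta(\ep)$ and ask for all the limits of $P_n(\theta)$. Equivalent limits are counted separately, and for bounded $\theta$ the trivial limit $P_n\to P_n$ is included.

The number $\rho_n$ in Table~\ref{tab} is the number of simple factors of $F_{(3)}$. A \emph{flex} of $F$ is a pair consisting of a point $z$ of the affine plane and a direction $e\in\mathbb P^1$ such that
\begin{equation}\label{eq:flex}
F(z)=\partial_eF(z)=\partial_e^2F(z)=0,\qquad F_{(3)}(e)\ne0.
\end{equation}
We shall see that $\iota_n$ is the number of flexes of a general cubic of type $n$.

\begin{theorem}\label{th:count}
For every $\theta\in K^{d_n}$ the equation $P_n(\theta)$ has finitely many limits. If $m_1,m_2,\dots$ are their types, then
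\begin{equation}\label{eq:sum}
\sum_i\rho_{m_i}=\rho_n,\qquad \sum_i\iota_{m_i}=\iota_n.
\end{equation}
In particular, there are at least one and at most twelve limits. For $P_6(\theta_0/\ep)$ with general $\theta_0\in\C^4$ there are exactly twelve: nine of type $P_1$ and three of type $P_3^8$.
\end{theorem}

\begin{remark}
The proof constructs all the limits, by the normalizations (\ref{eq:formI}) and (\ref{eq:formII}). Often the sum rules suffice. For example, whenever $P_6(\theta)$ has a limit $P_5$, as in \cite{K}, it has exactly two other limits, both of type $P_3^8$. Similarly, $P_2$ with an unbounded parameter has exactly three limits, all of type $P_1$.
\end{remark}

\begin{proof}
\emph{Step 1: the first rule.} In a model, every simple factor of $\bar F_{(3)}$ lifts to a unique simple factor of $F_{(3)}$. The corresponding reduction to (\ref{eq:formI}) can be done over $\cO$, and then $q$ is bounded with $\bar q\ne0$. Conversely, take any simple factor of $F_{(3)}$. In the substitution $U\to\nu U$, exactly one value of $v(\nu)$ makes $q$ bounded with $\bar q\ne0$, and it gives a model.

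Thus each simple factor stays simple in exactly one limit, which proves the first rule. The roots of $\bar q$ in this limit are the numbers $\bar\ell_i^{\,2}$ for those $i$ for which $\ell_i(\theta)$ is bounded.

\emph{Step 2: counting flexes.} For the lower types, (\ref{eq:flex}) has $\iota_m$ solutions, counted with multiplicity, for all $a$. This is clear for $P_1$. For $P_2$ the equations reduce to $x=-3U$, $V=0$, $U^3+a=0$. For $P_4$ they give $U=-x^2/3$ and two equations in $x,V$. If $x$ and $V$ have weights $1$ and $3$, the leading parts of these are $2xV+x^4/3$ and $V^2-x^6/27$. They have no common zero except the origin, so there are $4\cdot6/3=8$ solutions.

For the upper types with general parameters, the projective curve $F=0$ is smooth for $P_6$ and $P_5$. It has a node at infinity for $P_3^6$ and a cusp at infinity for $P_3^7$. For $P_3^8$ it is a conic together with a line tangent to it at infinity. These curves have $9,9,3,1,0$ isolated smooth inflection points. In the first four cases none of these points is at infinity. Indeed, such a point would correspond to a simple factor with $\alpha=0$ in (\ref{eq:formI}).

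Call a cubic of type $m$ \emph{general} if it has exactly $\iota_m$ flexes, all of multiplicity one, and if $\alpha\ne0$ for each simple factor. A flex at a smooth point has multiplicity one, so this holds on a nonempty Zariski open set of parameters.

\emph{Step 3: a shift of $\theta$.} A B\"acklund transformation does not change the fields $L$ and $\bar L$. By Theorem~\ref{th:main} and Lemma~\ref{lem:type}, it induces a bijection of limits which preserves their types. We may therefore add any lattice vector to $\theta$.

Such a shift changes the numbers $\bar\ell_i$ in Step 1 by independent linear forms, and the lattice is Zariski dense. So we may assume that $F$ is general, and that $\bar F$ is general in each of the at most three limits of upper type.

\emph{Step 4: the second rule.} Say that a flex \emph{belongs} to a limit if, in its model, the flex tends to a flex of $\bar F$. Equations (\ref{eq:flex}) are three equations in three unknowns. Hence an isolated solution for $\bar F$ is the limit of as many solutions for $F$ as its multiplicity indicates. By Steps 2 and 3, exactly $\iota_m$ flexes belong to each limit of type $m$. It remains to show that each flex belongs to exactly one limit.

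Move the flex to the origin and its tangent to $V=0$. Remove $U^2V$ by a shear and normalize the coefficient of $U^3$. This gives
\begin{equation}\label{eq:formII}
F=U^3+V(h_0+h_1U+h_2V+h_3UV+h_4V^2),\qquad h\ne0.
\end{equation}
The remaining freedom is $U\to\nu^2U$, $V\to\nu V$. It divides $h_0,\dots,h_4$ by $\nu^5,\nu^3,\nu^4,\nu^2,\nu^3$. So exactly one value of $v(\nu)$ makes $h$ bounded with $\bar h\ne0$. If the flex belongs to a limit, the reduction to (\ref{eq:formII}) can be done over $\cO$, and the limit is the one just found. This proves uniqueness.

For existence we must show that the resulting $\bar F$ is not degenerate. It is not a polynomial in one linear form: such a cubic of the shape (\ref{eq:formII}) equals $U^3$. Suppose that $\bar F\sim U^2V$. An affine transformation over $\cO$ then brings $F$ to the form (\ref{eq:formI}) with $\alpha\to0$ and $c\to0$. Our flex tends to a flex of $U^2V$, so its coordinates satisfy $v(U)>0$, $v(V)>0$ and $v(x)=0$.

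By Step 3, the limit attached to the factor $V$ has $\bar\alpha\ne0$. In the present coordinates this means that $\alpha\ne0$ and that the coefficients of $c$ lie in $\alpha^2\cO$. Modulo $\alpha^2\cO$, Equations (\ref{eq:flex}) read
\[
U^2V+\alpha U\equiv0,\qquad 2UV+xU^2+\alpha\equiv0,\qquad V+2xU\equiv0.
\]
They imply $3xU^2\equiv\alpha$ and $xU^3\equiv0$. Hence $v(\alpha)=2v(U)$ and $3v(U)\ge4v(U)$, which is impossible for $0<v(U)<\infty$. This proves the second rule. Since $\rho_m+\iota_m\ge1$ for every type, the bounds on the number of limits follow.

\emph{Step 5: sharpness.} Let $F=\ep^2F_{\theta_0}$ with general $\theta_0$. All the $\ell_i$ are unbounded, so Step 1 gives three limits $P_3^8$. At each of the nine flexes of $F_{\theta_0}$ we have $h_0\ne0$, and (\ref{eq:formII}) can be normalized to $\Phi_1(\beta)$. By (\ref{eq:scaling}), $F\sim\Phi_1(\ep^{2k}\beta)$. So each flex belongs to a limit $P_1$, and these limits are distinct because $\iota_1=1$.
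\end{proof}

\section{Limits of the Linear ODE}\label{sec:linear}
We first write the associated linear ODE in a form on which the affine group acts. Every plane cubic has a symmetric determinantal representation \cite{B}:
\[
F(z)=\det G(z),\qquad G(z)=G_0+UG_1+VG_2,\qquad G_i^T=G_i,
\]
with $3\times3$ matrices. Put $G_e=G_1+xG_2$, so that $\det G_e=g$, and write $G_i[\xi]=\xi^TG_i\xi$. For a Painlev\'e cubic the matrices $G_1,G_2$ are linearly independent, since otherwise $F$ would be a polynomial in one linear form. So the conics $G_e[\xi]=0$ form a pencil in $\mathbb P^2$, and $x=-G_1[\xi]/G_2[\xi]$.

Identify $\mathfrak{sl}_2$ with $\C^3$ equipped with the cross product. For a $3\times3$ matrix $M(x)$ consider the $2\times2$ system
\begin{equation}\label{eq:lax}
d\Psi=(M\zeta)\Psi,\qquad
\zeta=\bigl(G_2[\xi]\,G_1-G_1[\xi]\,G_2\bigr)^{-1}(\xi\times d\xi)
=\frac{G_e^{-1}(\xi\times d\xi)}{G_2[\xi]}.
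\end{equation}
If $\lambda$ is a rational coordinate on the conics, this is a pair of equations $\Psi_\lambda=\mathcal A\Psi$, $\Psi_x=\mathcal B\Psi$. The poles of $\mathcal A\,d\lambda$ lie at the base points of the pencil, and their total order is at most four.

For $P_6$ we may take $G_1,G_2$ diagonal and traceless. Then $\zeta_1$ is a constant multiple of $d\log\bigl((\xi_2+\xi_3)/(\xi_2-\xi_3)\bigr)$, and cyclically. The base points are $\xi=(\pm1,\pm1,\pm1)$ with $\xi_1\xi_2\xi_3=1$. Up to a common constant the residues there are the vectors $M\xi$, which are arbitrary subject to having zero sum. Thus (\ref{eq:lax}) is the usual Fuchsian system with four poles, as in \cite{JM,K}.

The compatibility condition below is a Nahm-type equation, of the kind familiar from reductions of the self-duality equations \cite{MW}. We write $\cof M=(\det M)M^{-T}$.

\begin{proposition}\label{prop:lax}
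System {\rm(\ref{eq:lax})} is compatible if and only if
\begin{equation}\label{eq:nahm}
2g\,M_x=(\cof M)\,G_e.
\end{equation}
For each solution of {\rm(\ref{eq:system})} with $w\ne0$ there is a solution of {\rm(\ref{eq:nahm})} with $M^TM=G(z)$ and $\det M=w$. It is unique up to a constant left factor in $\mathrm{SO}_3$, i.e., up to a constant gauge transformation.
\end{proposition}

\begin{proof}
For diagonal $G_1,G_2$ each component of $\zeta$ is pulled back from a projective line, so $d\zeta=0$. By covariance and continuity this holds for all $G_1,G_2$.

For tangent vectors $u_1,u_2$ put $\Delta=\det(\xi,u_1,u_2)/G_2[\xi]^2$. We use
\[
dx=-2\,\xi^TG_e\,d\xi/G_2[\xi],\qquad
(\xi\times u_1)\times(\xi\times u_2)=\det(\xi,u_1,u_2)\,\xi,
\]
together with $G_e[\xi]=0$, to obtain
\[
(dx\wedge\zeta)(u_1,u_2)=2\Delta\,\xi,\qquad
M\zeta(u_1)\times M\zeta(u_2)=\Delta\,g^{-1}(\cof M)\,G_e\xi.
\]
Since a smooth conic spans $\mathbb P^2$, compatibility is equivalent to (\ref{eq:nahm}).

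Put $S=G(z)$ and $J=wS^{-1}G_e/(2g)$. Under the stated constraints, Equation (\ref{eq:nahm}) is the linear system $M_x=MJ$. Let $M_1$ be a fundamental solution of it. By (\ref{eq:system}),
\[
S_x=wG_e/g=J^TS+SJ,
\]
so $M_1^{-T}SM_1^{-1}$ is constant. Write it as $C^TC$ and take $M=\pm CM_1$, with the sign chosen so that $\det M=w$. Uniqueness follows from that for the linear system.
\end{proof}

\begin{theorem}\label{th:linear}
Let $G$ be any symmetric determinantal representation over $K$ of a Painlev\'e cubic $F$, and consider System {\rm(\ref{eq:lax})} for a nonclassical formal solution. After passing to the variable $x$ of the model, a fractional-linear change of $\lambda$ depending on $x$ and $\ep$, and a constant gauge transformation, the matrices $\mathcal A$ and $\mathcal B$ have limits. These limits form a system {\rm(\ref{eq:lax})} for the limiting Painlev\'e equation and its solution $(\bar x,\bar z,\bar w)$.
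\end{theorem}

\begin{remark}
In particular, every limit of $P_6$, to any of the lower equations, is a limit of its Fuchsian system. The change of $\lambda$ is in general singular as $\ep\to0$. For this reason the same limit may look like a merging of turning points in one coordinate and like a merging of singular points in another.
\end{remark}

\begin{proof}
Accompany the affine transformation (\ref{eq:affine}) by
\[
\xi=Q\tilde\xi,\qquad \tilde G(\tilde z)=Q^TG(z)Q,\qquad \tilde M=MQ,\qquad \det Q=(\det B)^{-1}.
\]
Then $\det\tilde G=\tilde F$ and $\det\tilde M=\tilde w$. The first expression for $\zeta$ in (\ref{eq:lax}) gives $\tilde\zeta=Q^{-1}\zeta$, so the system is unchanged. We may therefore work in the model provided by Theorem~\ref{th:main}. By Proposition~\ref{prop:A} of the Appendix, we may also assume that $G_0,G_1,G_2$ are bounded. Then $\bar G$ is a determinantal representation of $\bar F$.

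Since $\bar g\ne0$ and $\bar w\ne0$, the matrices $S$, $S^{-1}$ and $J$ are bounded. By Lemma~\ref{lem:lift} we can choose $M_1$ bounded, with an invertible limit. The constant symmetric matrix $M_1^{-T}SM_1^{-1}$ then lies in $\mathrm{GL}_3(\cO)$, so we can choose $C$ in $\mathrm{GL}_3(\cO)$. Hence $M$ is bounded, and $\bar M$ corresponds to $(\bar z,\bar w)$ as in Proposition~\ref{prop:lax}.

By a transformation in $\mathrm{SL}_3(\cO)$, move a base point of the pencil to $(0,0,1)$, and put $\xi=(\lambda,1,\xi_3)$. The equation $G_e[\xi]=0$ is linear in $\xi_3$. The coefficient of $\xi_3$ has a nonzero limit, because $\det\bar G_e\ne0$. So $\xi(\lambda,x)$ has a limit, which parametrizes the limiting conic. The form $\bar G_2$ does not vanish on this conic, because $\bar G_1,\bar G_2$ are linearly independent. Thus $M\zeta$ tends to $\bar M\bar\zeta$.
\end{proof}

\appendix
\section{Appendix}
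Here we reduce three symmetric matrices simultaneously to bounded form.

\begin{proposition}\label{prop:A}
Let $G_0,G_1,G_2$ be symmetric $3\times3$ matrices over $K$. Suppose that $F=\det(G_0+UG_1+VG_2)$ is bounded and that $\bar F$ is a Painlev\'e cubic. Then there is $Q\in\mathrm{SL}_3(K)$ such that all the matrices $Q^TG_iQ$ are bounded.
\end{proposition}

\begin{proof}
A cubic with a multiple factor is degenerate. So the projective curve $\bar F=0$ is reduced, and a general line meets it in three distinct points. We can therefore replace $G_0,G_1,G_2$ by independent complex linear combinations $Z,X,Y$ such that the limit of $\det(X-\mu Z)$ is a cubic in $\mu$ with distinct roots.

In particular, $\det Z$ is a unit of $\cO$. After a congruence whose determinant is a unit, we have $Z=I$ and $X=\operatorname{diag}(x_1,x_2,x_3)$. The $x_i$ are bounded and have distinct limits. We claim that $Y$ is bounded.

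The characteristic polynomial of $\mu_1X+\mu_2Y$ has bounded coefficients. Hence
\[
\tr Y,\quad\tr XY,\quad\tr X^2Y,\quad\tr Y^2,\quad\tr XY^2,\quad\det Y
\]
are bounded. The first three form a Vandermonde system, which shows that the $Y_{ii}$ are bounded. Put $y_1=Y_{23}$, $y_2=Y_{31}$, $y_3=Y_{12}$. The last three then show that
\[
\sum y_i^2,\qquad \sum x_iy_i^2,\qquad 2y_1y_2y_3-\sum Y_{ii}\,y_i^2
\]
are bounded. If $\gamma=\min v(y_i)<0$, the limits $\eta_i$ of $\ep^{-\gamma}y_i$ satisfy
\[
\sum\eta_i^2=\sum\bar x_i\eta_i^2=\eta_1\eta_2\eta_3=0.
\]
One of the $\eta_i$ vanishes, and then so do the other two, because the $\bar x_i$ are distinct. This contradicts the choice of $\gamma$ and proves the claim. Multiplying the congruence matrix by a unit makes its determinant equal to one.
\end{proof}

\begin{thebibliography}{99}
\bibitem{B} A.~Beauville, Determinantal hypersurfaces, Michigan Math. J. 48 (2000), 39--64.
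\bibitem{CMR} L.~Chekhov, M.~Mazzocco and V.~Rubtsov, Painlev\'e monodromy manifolds, decorated character varieties, and cluster algebras, Int. Math. Res. Not. (2017), 7639--7691.
\bibitem{C} C.~M.~Cosgrove, Chazy classes IX--XI of third-order differential equations, Stud. Appl. Math. 104 (2000), 171--228.
\bibitem{CS} C.~M.~Cosgrove and G.~Scoufis, Painlev\'e classification of a class of differential equations of the second order and second degree, Stud. Appl. Math. 88 (1993), 25--87.
\bibitem{EN} C.~Eagles and J.~Nagloo, On transformations in the second Painlev\'e family, arXiv:2611.17179.
\bibitem{GIL} O.~Gamayun, N.~Iorgov and O.~Lisovyy, How instanton combinatorics solves Painlev\'e VI, V and III's, arXiv:1302.1832.
\bibitem{JM} M.~Jimbo and T.~Miwa, Monodromy preserving deformation of linear ordinary differential equations with rational coefficients II, Physica D 2 (1981), 407--448.
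\bibitem{Ka} I.~Kaplansky, Maximal fields with valuations, Duke Math. J. 9 (1942), 303--321.
\bibitem{KT} T.~Kawai and Y.~Takei, WKB analysis of Painlev\'e transcendents with a large parameter I, Adv. Math. 118 (1996), 1--33.
\bibitem{K1} A.~V.~Kitaev, Turning points of linear systems and double asymptotics of the Painlev\'e transcendents, Zap. Nauchn. Sem. LOMI 187 (1991), 53--74.
\bibitem{K} A.~V.~Kitaev, An isomonodromy cluster of two regular singularities, J. Phys. A 39 (2006), 12033--12072.
\bibitem{Kl} M.~Klime\v s, Wild monodromy of the fifth Painlev\'e equation and its action on wild character variety: approach of confluence, Ann. Inst. Fourier 74 (2024), 121--192.
\bibitem{MW} L.~J.~Mason and N.~M.~J.~Woodhouse, Self-duality and the Painlev\'e transcendents, Nonlinearity 6 (1993), 569--581.
\bibitem{Na} J.~Nagloo, On transformations in the Painlev\'e family, arXiv:1502.01389.
\bibitem{N} K.~Nishioka, A note on the transcendency of Painlev\'e's first transcendent, Nagoya Math. J. 109 (1988), 63--67.
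\bibitem{OKSO} Y.~Ohyama, H.~Kawamuko, H.~Sakai and K.~Okamoto, Studies on the Painlev\'e equations V, J. Math. Sci. Univ. Tokyo 13 (2006), 145--204.
\bibitem{OO} Y.~Ohyama and S.~Okumura, Complete coalescent diagram of the Painlev\'e equations, arXiv:math/0601614.
\bibitem{O79} K.~Okamoto, Sur les feuilletages associ\'es aux \'equations du second ordre \`a points critiques fixes de P.~Painlev\'e, Japan. J. Math. 5 (1979), 1--79.
\bibitem{O} K.~Okamoto, Studies on the Painlev\'e equations. I, Ann. Mat. Pura Appl. 146 (1987), 337--381; II, Japan. J. Math. 13 (1987), 47--76; III, Math. Ann. 275 (1986), 221--255; IV, Funkcial. Ekvac. 30 (1987), 305--332.
\bibitem{P} P.~Painlev\'e, Sur les \'equations diff\'erentielles du second ordre \`a points critiques fixes, C. R. Acad. Sci. Paris 143 (1906), 1111--1117.
\bibitem{ST} M.-H.~Saito and H.~Terajima, Nodal curves and Riccati solutions of Painlev\'e equations, arXiv:math/0201225.
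\bibitem{S} H.~Sakai, Rational surfaces associated with affine root systems and geometry of the Painlev\'e equations, Comm. Math. Phys. 220 (2001), 165--229.
\bibitem{Se} A.~Seidenberg, Abstract differential algebra and the analytic case, Proc. Amer. Math. Soc. 9 (1958), 159--164; II, ibid. 23 (1969), 689--691.
\bibitem{STT} M.~Suzuki, N.~Tahara and K.~Takano, Hierarchy of B\"acklund transformation groups of the Painlev\'e systems, arXiv:math/0405559.
\bibitem{U} H.~Umemura, Second proof of the irreducibility of the first differential equation of Painlev\'e, Nagoya Math. J. 117 (1990), 125--171.
\bibitem{UW} H.~Umemura and H.~Watanabe, Solutions of the second and fourth Painlev\'e equations I, Nagoya Math. J. 148 (1997), 151--198; Solutions of the third Painlev\'e equation I, ibid. 151 (1998), 1--24.
\bibitem{W} H.~Watanabe, Solutions of the fifth Painlev\'e equation I, Hokkaido Math. J. 24 (1995), 231--267; Birational canonical transformations and classical solutions of the sixth Painlev\'e equation, Ann. Scuola Norm. Sup. Pisa 27 (1998), 379--425.
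\end{thebibliography}
\end{document}
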